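# A Short Proof of the Model Selection Expansions for High-Dimensional Misspecified Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Information criteria for misspecified regression models rest on asymptotic expansions of the Kullback–Leibler risk and of the marginal likelihood. Basu, Feng and Lv (2014) gave such expansions for generalized linear models of diverging dimension. In this paper we derive them from convexity, Taylor's formula and elementary inequalities. The expansions behind the generalized AIC and the generalized BIC are obtained as stated there, under fewer conditions. The expansion behind the generalized BIC with prior probability, which combines the two, is false as printed. We give a counterexample, and prove this expansion with the correct complexity term and the original $o(1)$ remainder.

## 1 Introduction

Data sets in genomics, imaging and finance often record far more covariates than observations. A common practice is to fit a list of sparse models and let an information criterion choose among them. The size $d$ of these models may grow with the sample size $n$, and none of them need contain the true distribution. A criterion for this setting should come from an expansion that allows for both features.

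The classical criteria are the AIC (Akaike, 1973), which estimates Kullback–Leibler (KL) risk, and the BIC (Schwarz, 1978), which approximates the marginal likelihood. Takeuchi (1976) adapted the first to misspecified models, and White (1982) studied likelihood estimation in such models. Chen and Chen (2008) added a penalty for the number $p$ of available covariates. Lv and Liu (2014) expanded both quantities in misspecified generalized linear models (GLMs) of fixed dimension.

Basu, Feng and Lv (2014), hereafter BFL, allowed $d$ to diverge. Their main result consists of the KL expansion (their Theorem 3), the Bayesian expansion (their Theorem 5), and the combination of the two that leads to the criterion $\mathrm{GBIC}_p$ (their Theorem 6). Demirkaya et al. (2022) returned to the combined expansion under different conditions.

The argument in BFL has many stages. The estimator is localized with the Hanson–Wright inequality. The KL expansion uses a decomposition from the proof of asymptotic normality, separate expansions of two likelihoods, a uniform integrability lemma and Vitali's theorem. The Bayesian expansion uses four further lemmas and a chi-square tail bound.

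A small example shows that the combined statement also needs attention. Take one normal mean and $p=n$. Integrating out the mean costs $\frac12\log n$, and choosing the covariate costs $\log p$, for a total of $\frac32\log n$. Theorem 6 of BFL charges only $\log\max\{n,p\}=\log n$. Section 4 gives the exact calculation.

This paper makes three contributions. First, we prove the KL expansion from one pointwise inequality. The bias to be computed is the mean of a single inner product, which is nearly a quadratic form when the score is small. When the score is large, the definition of the estimator gives all the control needed. Second, we prove the Bayesian expansion by bounding the integrand by the sum of a Gaussian kernel and a product of Laplace kernels. Both integrate in closed form, so no sharp tail estimate is required. Third, we prove the correct form of the combined expansion. The proofs are all in Appendix A and invoke no result from the literature.

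Several ingredients have precedents:

- Splitting the likelihood into a linear random part and a concave deterministic part, and expanding on an event where the score is small, is the method of Spokoiny (2022, 2024). See also Hjort and Pollard (1993) and Kuchibhotla (2018).
- Writing the bias as a covariance goes back to Efron (1986).
- Linear growth of the negative log-likelihood outside a ball was used by Barber, Drton and Tan (2016) for correctly specified GLMs. They then estimate the tail with a radial integral and Stirling's formula. Bhattacharya and Pati (2020) allow misspecification, but their upper and lower bounds differ by order $d$.
- Our bound on the score is the standard sub-Gaussian calculation (Vershynin, 2012), with the constants tracked.

The further savings here come from the treatment of the event where the score is large, and from the product form of the bound on the integrand.

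Section 2 describes the model and Section 3 states the results. Section 4 contains the counterexample, and Section 5 discusses the scope of the argument.

## 2 Misspecified generalized linear models

Let $Y=(Y_1,\dots,Y_n)^T$ have independent components with $0<\operatorname{var}(Y_i)\le\sigma^2$ for a constant $\sigma$. A candidate model $\mathfrak M$ uses $d\ge1$ of the $p$ covariates, which form a deterministic $n\times d$ matrix $X$ of rank $d$ with rows $x_i^T$. The quasi-log-likelihood of the working GLM and its mean are
$$
\ell_n(Y,\beta)=Y^TX\beta-\sum_{i=1}^n b(x_i^T\beta),\qquad \eta_n(\beta)=E\ell_n(Y,\beta).
$$
Here $b$ is twice continuously differentiable on $\mathbb R$ with $b''>0$. BFL make the standing assumption $\inf b''>0$. We impose it only where stated, so that logistic and Poisson working models are also covered.

Up to a constant, $-\eta_n(\beta)$ is the KL divergence of the working model from the truth. As in BFL, we assume that $\eta_n$ has a maximizer $\beta_{n,0}$. The quasi-maximum likelihood estimator (QMLE) $\widehat\beta_n$ maximizes $\ell_n(Y,\cdot)$ over a set $\Theta_n$, which is $\mathbb R^d$ except in Condition C(ii) below. Define
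$$
A_n(\beta)=X^T\operatorname{diag}\{b''(x_i^T\beta)\}X,\qquad B_n=X^T\operatorname{cov}(Y)X,\qquad V_n(\beta)=B_n^{-1/2}A_n(\beta)B_n^{-1/2},
$$
and put $A_n=A_n(\beta_{n,0})$ and $V_n=V_n(\beta_{n,0})$. The covariance contrast matrix is $H_n=A_n^{-1}B_n$. The standardized score
$$
W=B_n^{-1/2}X^T(Y-EY)
$$
has mean zero and covariance $I_d$.

## 3 Expansions of the model selection principles

### 3.1 Technical conditions and localization of the QMLE

We write $\|\cdot\|$ for the Euclidean and operator norms, and $\preceq$ for the positive semidefinite order. Fix constants $c_0,c_1>0$ and $0<r<1/4$, and let
$$
\delta_n=n^r(c_0\log n)^{1/2},\qquad N_n(\delta)=\{\beta:\|B_n^{1/2}(\beta-\beta_{n,0})\|\le\sqrt d\,\delta\},
$$
$$
\lambda_n=\min_{\beta\in N_n(\delta_n)}\lambda_{\min}\{V_n(\beta)\},\qquad \rho_n(\delta)=\max_{\beta\in N_n(\delta)}\|V_n(\beta)-V_n\|.
$$
All statements concern sufficiently large $n$.

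**Condition A.** There is a constant $0<\tau<c_1^2c_0/8$ such that each $q_i=(Y_i-EY_i)/\operatorname{var}(Y_i)^{1/2}$ satisfies $P(|q_i|>x)\le\tau e^{-x^2/\tau}$ for all $x\ge0$.

**Condition B.** We have $\lambda_n>c_1n^{-r}$ and $d=o\{n^{(1-4r)/3}(\log n)^{-2/3}\}$.

**Condition C.** We have $\rho_n(\delta_n)=o(n^{-r})$, and one of the following holds:

(i) $\Theta_n=\mathbb R^d$ and $\inf b''>0$;

(ii) $\Theta_n=\{\beta:\|X\beta\|_\infty\le\alpha_1\log n\}$ for a constant $\alpha_1>0$, and $N_n(\delta_n)\subset\Theta_n$.

**Condition D.** We have $\rho_n(2\delta_n)=o(n^{-r}/d)$. Under the prior $\mu_{\mathfrak M}$, the vector $h(\beta)=(n^{-1}B_n)^{1/2}\beta$ has a density $\varphi$. For constants $c_2,c_3>0$, this density satisfies $\varphi\le c_3$ everywhere and $\varphi(h(\beta))\ge c_2$ for $\beta\in N_n(2\delta_n)$.

The conditions of BFL imply these, as follows.

- Their Conditions 1 and 2 contain A and B, with $\tau$ denoted by $H$.
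- Their Condition 4, with all its arguments equal, gives $\rho_n(\delta_n)=O(dn^{-1/2}\delta_n)$. By B, this is $o(n^{-r-(1-4r)/6})$.
- Their standing assumption gives C(i) for the QMLE as they define it. Their Condition 5 gives C(ii) for the restricted QMLE used in their proof.
- Their Condition 6 gives the bounds on $\varphi$ and $\rho_n(2\delta_n)=o(n^{-(1-r)/3})$. This implies D because $dn^{r-(1-r)/3}=dn^{-(1-4r)/3}\to0$.

For $k=1,2$, put $\epsilon_k=\rho_n(k\delta_n)/\lambda_n$. Since $V_n\succeq\lambda_nI_d$,
$$
(1-\epsilon_k)V_n\preceq V_n(\beta)\preceq(1+\epsilon_k)V_n\qquad\text{for }\beta\in N_n(k\delta_n).\tag{1}
$$
Given B, Condition C yields $\epsilon_1\to0$ and Condition D yields $d\epsilon_2\to0$. Finally, let
$$
t_n=\lambda_n\delta_n,\qquad \mathcal E=\{\|W\|<t_n\sqrt d\}.
$$
Condition B gives $t_n^2>c_1^2c_0\log n$, so $t_n\to\infty$.

**Theorem 1** (Localization). *Assume Condition B. On $\mathcal E$, the function $\ell_n(Y,\cdot)$ has a unique maximizer over $\mathbb R^d$, and it lies in $N_n(\delta_n)$. Moreover $P(\mathcal E^c)\le t_n^{-2}$. If Condition A also holds, then*
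$$
P(\|W\|\ge x\sqrt d)\le 2d\,e^{-x^2/(8\tau)}\qquad\text{for all }x\ge0.\tag{2}
$$

In particular, A and B give $P(\mathcal E^c)\le2dn^{-\gamma}$, where $\gamma=c_1^2c_0/(8\tau)>1$. Together with BFL's assumption $\lambda_{\min}(B_n)\gg d\delta_n^2$, this recovers their Theorem 1 on consistency.

### 3.2 The expansion behind the generalized AIC

The KL principle ranks models by $\eta_n(\widehat\beta_n)$, for which $\ell_n(Y,\widehat\beta_n)$ is a biased estimate. The next theorem gives the bias. It also evaluates the expected excess KL divergence
$$
D=\eta_n(\beta_{n,0})-E\eta_n(\widehat\beta_n).
$$

**Theorem 2.** *Under Conditions A–C,*
$$
E\eta_n(\widehat\beta_n)=E\ell_n(Y,\widehat\beta_n)-\operatorname{tr}(H_n)+o\{\operatorname{tr}(H_n)\},\qquad D=\tfrac12\operatorname{tr}(H_n)+o\{\operatorname{tr}(H_n)\}.
$$
*More precisely, both remainders are $O\{\epsilon_1\operatorname{tr}(H_n)\}+o(\min\{1,\operatorname{tr}(H_n)\})$.*

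The first formula is Theorem 3 of BFL. Their proof ends with the weaker remainder $o(\max\{1,\operatorname{tr}(H_n)\})$. Ours gives the stated remainder even when the trace tends to zero.

### 3.3 The expansions behind the generalized BIC

The Bayesian principle assigns prior probability $\alpha_{\mathfrak M}$ to the model and ranks models by
$$
S=\log\int\alpha_{\mathfrak M}\exp\{\ell_n(Y,\beta)\}\,d\mu_{\mathfrak M}(\beta).
$$

**Theorem 3.** *Under Conditions B and D, on the event $\mathcal E$, whose probability tends to one,*
$$
S=\ell_n(Y,\widehat\beta_n)-\frac d2\log n+\frac12\log\det H_n+\log\alpha_{\mathfrak M}+\frac d2\log(2\pi)+\log c_n+o(1),
$$
*where $c_n\in[c_2,c_3]$ and the $o(1)$ term is uniform on $\mathcal E$.*

This is Theorem 5 of BFL, without their assumptions on the tails and third moments of the responses. We now insert their choice of $\alpha_{\mathfrak M}$.

**Theorem 4.** *Assume Conditions A–D, and let $\alpha_{\mathfrak M}=C\binom pd^{-1}e^{-D}$ with a normalizing constant $C>0$. Put*
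$$
p^\dagger=\binom pd^{1/d}\Big(\frac n{2\pi}\Big)^{1/2}.
$$
*Then, with probability tending to one,*
$$
S=\ell_n(Y,\widehat\beta_n)-d\log p^\dagger-\frac12\operatorname{tr}(H_n)+\frac12\log\det H_n+\log(Cc_n)+r_n,\tag{3}
$$
*where $c_n\in[c_2,c_3]$ and $r_n=o\{1+\operatorname{tr}(H_n)/d\}$. If $\inf b''>0$, as in BFL, then $r_n=o(1)$.*

Theorem 6 of BFL is (3) with $r_n=o(1)$ and with $p^*=\max\{n,p\}$ in place of $p^\dagger$. By Theorem 4, that statement can hold only when $d\log(p^\dagger/p^*)$ is bounded.

It does give the right order of the penalty. Since $p/d\le\binom pd^{1/d}\le ep/d$, we have $\log p^\dagger=\log(p\sqrt n/d)+O(1)$. Thus $\log p^\dagger$ and $\log p^*$ are always of the same order, and their ratio tends to one when $\log n=o(\log p)$.

The factor $n^{1/2}$ already appears in Demirkaya et al. (2022). The arXiv version of that paper uses the weight $p^{-d}$, takes $p^*=pn^{1/2}$, and has remainder $o(\max\{1,\operatorname{tr}(H_n)\})$.

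## 4 An example

Let $Y_1,\dots,Y_n$ be independent $N(0,1)$ variables. Take $b(\theta)=\theta^2/2$, $d=1$, $X=(1,\dots,1)^T$, $p=n$, and the $N(0,1)$ prior. Then $\beta_{n,0}=0$, $A_n=B_n=n$, $V_n(\beta)=H_n=1$ and $h(\beta)=\beta$. We have $d=o(p)$, and Conditions 1–6 of BFL hold with $H=2$, $r=1/8$, $c_1=\alpha_1=c_3=1$, $c_2=1/3$ and $c_0$ large.

Here $\widehat\beta_n=\bar Y$, $\ell_n(Y,\widehat\beta_n)=n\bar Y^2/2$ and $D=1/2$. A Gaussian integral gives
$$
S-\ell_n(Y,\widehat\beta_n)-\log C=-\log n-\frac12\log(n+1)-\frac12-\frac{n\bar Y^2}{2(n+1)}.
$$
The right side is $-\frac32\log n-\frac12+o_P(1)$, in agreement with (3) for $c_n=(2\pi)^{-1/2}$. Theorem 6 of BFL asserts that it is $-\log n+O(1)$. The discrepancy diverges. Restricting the QMLE as in C(ii) changes nothing, since $D$ remains bounded and the two estimators agree with probability tending to one.

## 5 Discussion

The proofs show that the expansions depend only on local stability of the Hessian, global concavity, and the size of the standardized score. They do not use BFL's Condition 3, their upper bound on $\lambda_{\max}(V_n)$, their growth bound on $b''$, or the restriction $d=o(p)$.

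BFL also state asymptotic normality of the QMLE and consistency of a plug-in estimator of $H_n$ (their Theorems 2 and 4). These results are neither used nor reproved here. Like BFL, we treat one sequence of candidate models at a time. Uniformity over all $\binom pd$ models would call for a larger radius $\delta_n$, and we have not pursued it.

## Appendix A. Proofs of the main results

We drop the subscript $n$ from $\lambda_n$ and $t_n$. Constants implied by $O(\cdot)$ are nonrandom and do not depend on $n$.

### A.1 Proof of Theorem 1

Put
$$
u=B_n^{1/2}(\beta-\beta_{n,0}),\qquad K(u)=\eta_n(\beta_{n,0})-\eta_n(\beta),\qquad R=\sqrt d\,\delta_n.
$$
Then $N_n(\delta_n)$ is the ball $\|u\|\le R$, and $\mathcal E=\{\|W\|<\lambda R\}$. Because $\ell_n(Y,\beta)-\eta_n(\beta)=(Y-EY)^TX\beta$,
$$
\ell_n(Y,\beta)-\ell_n(Y,\beta_{n,0})=W^Tu-K(u).\tag{4}
$$
The function $K$ is nonrandom and strictly convex, with $K(0)=0$, $\nabla K(0)=0$ and $\nabla^2K(u)=V_n(\beta)$. Hence
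$$
\nabla K(u)=\bar V(u)u,\qquad\text{where }\ \bar V(u)=\int_0^1\nabla^2K(su)\,ds.\tag{5}
$$
On $\mathcal E$, at every point with $\|u\|=R$,
$$
u^T\{W-\nabla K(u)\}\le R\|W\|-\lambda R^2<0.
$$
The maximum of (4) over the ball is therefore attained in the interior. By strict concavity, it is the unique global maximum. Since $E\|W\|^2=d$, Markov's inequality gives $P(\mathcal E^c)\le t^{-2}$.

To prove (2), let $q$ be any of the $q_i$. Integrating its tail gives
$$
E\{q^2e^{q^2/(2\tau)}\}\le\tau\int_0^\infty\Big(1+\frac x{2\tau}\Big)e^{-x/(2\tau)}dx=4\tau^2.
$$
As $Eq^2=1$, the Cauchy–Schwarz inequality yields $E\{q^2e^{q^2/(4\tau)}\}\le2\tau$. Now use $Eq=0$, $e^x\le1+x+\frac12x^2e^{|x|}$ and $|sq|\le\tau s^2+q^2/(4\tau)$ to get
$$
Ee^{sq}\le1+\tau s^2e^{\tau s^2}\le e^{2\tau s^2}\qquad(s\in\mathbb R).
$$
Each coordinate $W_j$ has variance one, so it has the form $\sum_ia_iq_i$ with $\sum_ia_i^2=1$. Thus $Ee^{sW_j}\le e^{2\tau s^2}$, and taking $s=\pm x/(4\tau)$ gives $P(|W_j|\ge x)\le2e^{-x^2/(8\tau)}$. A union bound over $j$ proves (2). ∎

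### A.2 Proof of Theorem 2

Let $\widehat u$ correspond to $\widehat\beta_n$, and put $Q=W^TV_n^{-1}W$ and $T=\operatorname{tr}(H_n)$. We have
$$
E\{\ell_n(Y,\widehat\beta_n)-\eta_n(\widehat\beta_n)\}=E(W^T\widehat u),\qquad D=EK(\widehat u),\qquad EQ=\operatorname{tr}(V_n^{-1})=T.
$$
It therefore suffices to compare $W^T\widehat u$ and $2K(\widehat u)$ with $Q$. We claim that, with $a_n=(n/d)^{1/2}\log n$,
$$
|W^T\widehat u-Q|+|2K(\widehat u)-Q|\le O(\epsilon_1)\,Q+O(a_n)\,\|W\|^21_{\mathcal E^c}.\tag{6}
$$
This bound also shows that the expectations above are finite.

**Part 1: The event $\mathcal E$.** By Theorem 1, $\widehat u$ is a stationary point of (4) and $\|\widehat u\|\le R$. So (5) gives $W=\bar V\widehat u$, where $\bar V=\bar V(\widehat u)$. Taylor's formula gives $2K(\widehat u)=\widehat u^T\nabla^2K(s\widehat u)\widehat u$ for some $s\in[0,1]$. By (1), both $\bar V$ and $\nabla^2K(s\widehat u)$ lie between $(1-\epsilon_1)V_n$ and $(1+\epsilon_1)V_n$. Consequently
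$$
W^T\widehat u=W^T\bar V^{-1}W=\{1+O(\epsilon_1)\}Q,\qquad 2K(\widehat u)=\{1+O(\epsilon_1)\}\,\widehat u^T\bar V\widehat u.
$$
Since $\widehat u^T\bar V\widehat u=W^T\widehat u$, this proves (6) on $\mathcal E$.

**Part 2: The event $\mathcal E^c$.** As $\beta_{n,0}\in\Theta_n$, the expression (4) is nonnegative at $\widehat u$. Hence
$$
0\le K(\widehat u)\le W^T\widehat u\le\|W\|\,\|\widehat u\|.\tag{7}
$$
Note that $B_n\preceq\sigma^2X^TX$.

- Under C(i), $\nabla^2K\succeq cI_d$ everywhere, with $c=\inf b''/\sigma^2$. Thus $\widehat u$ exists and $K(\widehat u)\ge c\|\widehat u\|^2/2$, so (7) gives $\|\widehat u\|\le2\|W\|/c$.
- Under C(ii), $\|\widehat u\|\le\sigma\|X(\widehat\beta_n-\beta_{n,0})\|\le2\sigma\alpha_1\sqrt n\log n$, while $\|W\|\ge\sqrt d$ on $\mathcal E^c$.

In either case $\|\widehat u\|=O(a_n)\|W\|$. Also $Q\le\|W\|^2/\lambda$, and $1/\lambda=O(n^r)=O(a_n)$ because $d\le n^{1/3}$. With (7), these bounds prove (6) on $\mathcal E^c$.

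**Part 3: Expectations.** The first term on the right of (6) has mean $O(\epsilon_1T)$. For the second, integrating (2) gives
$$
E\{\|W\|^21_{\mathcal E^c}\}\le2d^2\Big\{t^2e^{-t^2/(8\tau)}+\int_t^\infty2xe^{-x^2/(8\tau)}dx\Big\}=2d^2(t^2+8\tau)e^{-t^2/(8\tau)}.
$$
Condition B gives
$$
a_nd^2=n^{1/2}d^{3/2}\log n\le n\le e^{t^2/(8\tau\gamma)}.
$$
Since $\gamma>1$ and $t\to\infty$, the second term has mean
$$
O\big\{t^2e^{-(1-1/\gamma)t^2/(8\tau)}\big\}=o(1/t).
$$
Finally, $\lambda_{\min}(V_n)\le\lambda+\rho_n(\delta_n)\le2\lambda$, so $1/t\le1/\lambda\le2T$. Therefore $o(1/t)=o(\min\{1,T\})$. ∎

### A.3 Proof of Theorem 3

Work on $\mathcal E$. Write $\beta=\widehat\beta_n+A_n^{-1/2}z$ and $f(z)=\ell_n(Y,\widehat\beta_n)-\ell_n(Y,\beta)$. The map $z\mapsto h(\beta)$ has Jacobian $n^{-d/2}(\det H_n)^{1/2}$, so
$$
S=\log\alpha_{\mathfrak M}+\ell_n(Y,\widehat\beta_n)-\frac d2\log n+\frac12\log\det H_n+\log J,\tag{8}
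$$
where $J=\int e^{-f(z)}\varphi(h(\beta))\,dz$.

Let $L=\sqrt\lambda\,R$. Then $L^2/d=\lambda\delta_n^2\to\infty$ by Condition B. If $\|z\|\le L$, the inequality $A_n\succeq\lambda B_n$ gives $\|B_n^{1/2}(\beta-\widehat\beta_n)\|\le R$, and hence $\beta\in N_n(2\delta_n)$.

The function $f$ is convex, with $f(0)=0$, $\nabla f(0)=0$ and $\nabla^2f(z)=A_n^{-1/2}A_n(\beta)A_n^{-1/2}$. By (1) and Taylor's formula,
$$
\tfrac12(1-\epsilon_2)\|z\|^2\le f(z)\le\tfrac12(1+\epsilon_2)\|z\|^2\qquad\text{for }\|z\|\le L.
$$
For $\|z\|>L$, convexity and $\epsilon_2\le1/2$ give
$$
f(z)\ge\frac{\|z\|}L\,f\Big(\frac{Lz}{\|z\|}\Big)\ge\frac{L\|z\|}4\ge\frac L{4\sqrt d}\sum_{j=1}^d|z_j|.
$$
Thus, for every $z\in\mathbb R^d$,
$$
e^{-f(z)}\le e^{-(1-\epsilon_2)\|z\|^2/2}+\prod_{j=1}^de^{-L|z_j|/(4\sqrt d)}.
$$
Integrating over $\mathbb R^d$ and using $\varphi\le c_3$, we obtain
$$
J\le c_3\Big\{\Big(\frac{2\pi}{1-\epsilon_2}\Big)^{d/2}+\Big(\frac{8\sqrt d}L\Big)^d\Big\}.
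$$
For a lower bound, integrate only over $\|z\|\le L$, where $\varphi\ge c_2$. Markov's inequality gives
$$
J\ge c_2\Big(\frac{2\pi}{1+\epsilon_2}\Big)^{d/2}P\{\chi^2_d\le(1+\epsilon_2)L^2\}\ge c_2\Big(\frac{2\pi}{1+\epsilon_2}\Big)^{d/2}\Big(1-\frac d{L^2}\Big).
$$
Since $d\epsilon_2\to0$ and $d/L^2\to0$, these nonrandom bounds show that
$$
c_2\{1-o(1)\}\le(2\pi)^{-d/2}J\le c_3\{1+o(1)\}.
$$
Let $c_n$ be the point of $[c_2,c_3]$ nearest to $(2\pi)^{-d/2}J$, and substitute in (8). ∎

### A.4 Proof of Theorem 4

We have $\epsilon_1\le\epsilon_2=o(1/d)$, so Theorem 2 gives $D=T/2+o(1+T/d)$. Substituting $\log\alpha_{\mathfrak M}=\log C-\log\binom pd-D$ in Theorem 3 yields (3).

If $\inf b''>0$, then $V_n\succeq cI_d$ with $c=\inf b''/\sigma^2$. Hence $T/d\le1/c$ and $r_n=o(1)$. ∎

## References

Akaike, H. (1973). Information theory and an extension of the maximum likelihood principle. In *Second International Symposium on Information Theory*, 267–281.

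Barber, R. F., Drton, M. and Tan, K. M. (2016). Laplace approximation in high-dimensional Bayesian regression. In *Statistical Analysis for High-Dimensional Data: The Abel Symposium 2014*, 15–36. arXiv:1503.08337.

Basu, P., Feng, Y. and Lv, J. (2014). Model selection in high-dimensional misspecified models. arXiv:1412.7468.

Bhattacharya, A. and Pati, D. (2020). Nonasymptotic Laplace approximation under model misspecification. arXiv:2005.07844.

Chen, J. and Chen, Z. (2008). Extended Bayesian information criteria for model selection with large model spaces. *Biometrika* 95, 759–771.

Demirkaya, E., Feng, Y., Basu, P. and Lv, J. (2022). Large-scale model selection in misspecified generalized linear models. *Biometrika* 109, 123–136. Earlier version: arXiv:1803.07418.

Efron, B. (1986). How biased is the apparent error rate of a prediction rule? *J. Amer. Statist. Assoc.* 81, 461–470.

Hjort, N. L. and Pollard, D. (1993). Asymptotics for minimisers of convex processes. Preprint, arXiv:1107.3806.

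Kuchibhotla, A. K. (2018). Deterministic inequalities for smooth M-estimators. arXiv:1809.05172.

Lv, J. and Liu, J. S. (2014). Model selection principles in misspecified models. *J. Roy. Statist. Soc. Ser. B* 76, 141–167.

Schwarz, G. (1978). Estimating the dimension of a model. *Ann. Statist.* 6, 461–464.

Spokoiny, V. (2022). Finite samples inference and critical dimension for stochastically linear models. arXiv:2201.06327.

Spokoiny, V. (2024). Finite sample expansions and risk bounds in high-dimensional SLS models. arXiv:2404.14227.

Takeuchi, K. (1976). Distribution of informational statistics and a criterion of model fitting (in Japanese). *Suri-Kagaku* 153, 12–18.

Vershynin, R. (2012). Introduction to the non-asymptotic analysis of random matrices. In *Compressed Sensing: Theory and Applications*, 210–268. Cambridge University Press.

White, H. (1982). Maximum likelihood estimation of misspecified models. *Econometrica* 50, 1–25.
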